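\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage[margin=32mm]{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\m{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fw{\mathfrak{w}}
\newcommand\fz{\mathfrak{z}}
\newcommand\llb{\llbracket}
\newcommand\rrb{\rrbracket}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
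\newtheorem{remark}[theorem]{Remark}

\title[Fixed points of singular local rings]{On fixed points of singular local rings via smooth parametrisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Krull's height bound holds for fixed loci on arbitrarily singular complete local rings, in every characteristic: if the ring has relative dimension $r$ over its base, then the fixed ideal of any automorphism close enough to the identity has height at most $r$. This is a non-linear form of the generalised principal ideal theorem of Eisenbud, Evans and Bruns. It follows from a parametrisation theorem, which over a countable residue field places all solutions of a system of formal equations in countably many smooth families. As a consequence, for a reduced flat complete local $\Z_p$-algebra with finite residue field, an automorphism whose iterates have isolated fixed points modulo $p$ always has periodic points in characteristic $0$, and its periodic subschemes are schematically dense in the generic fibre.
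\end{abstract}

\maketitle

\section*{Introduction}

The fixed locus of a $\Lambda$-linear automorphism $\Phi$ of a power series ring $\Lambda\llb x_1,\ldots,x_r\rrb$ is cut out by the $r$ equations $\Phi(x_i)=x_i$, so has codimension at most $r$. For $\Lambda=\Z_p$, this forces a fixed point which is isolated modulo $p$ to lift to characteristic $0$. That observation underlies Lubin's treatment of $p$-adic dynamical systems in \cite{Lub1,Lub2}, and the density arguments for periodic points in \cite{Dri,Fak,EK}. On a singular $\Lambda$-algebra of relative dimension $r$ the bound can fail, so arguments of this kind have been confined to smooth points. The problem is then whether the bound is restored on passing to an iterate, or more generally on taking $\Phi$ close to the identity. For $\Q$-algebras, an automorphism close to the identity has a logarithm, to which one can apply the generalised principal ideal theorem of \cite{EE,Bru}. In positive and mixed characteristic there is no such logarithm.

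We show that the bound holds near the identity for all complete Noetherian local rings (Corollary \ref{fixcor}), with no hypothesis of flatness, smoothness or characteristic. The reason is that every automorphism sufficiently close to the identity can be joined to it by a smooth formal family, and when the residue field is countable a single family contains them all (Theorem \ref{autthm}). The bound itself holds for the coincidence locus of any two members of a family (Theorem \ref{pitthm}), and for linear families it recovers the theorem of Eisenbud, Evans and Bruns over complete domains (Remark \ref{EErmk}).

When the residue field is finite, every automorphism has iterates close to the identity. We deduce that if all iterates have isolated fixed points in the closed fibre, then their fixed schemes are schematically dense in the generic fibre (Theorem \ref{densethm}). Over $\Z_p$, this gives periodic points in characteristic $0$, infinitely many of them in positive relative dimension (Corollary \ref{periodiccor}). This has content even for an automorphism of $\Z_p\llb x_1,\ldots,x_r\rrb$, since it applies to every invariant closed formal subscheme which is reduced and flat, however singular.

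The main step is to show that the morphisms between two complete local rings with countable residue field are covered by countably many smooth families (Theorem \ref{paramthm}), after which a Baire category argument finds one family covering a neighbourhood of the identity. The closest earlier result is P{\l}oski's theorem \cite{Plo} that a formal solution of complex analytic equations lies in a convergent family of solutions. For polynomial equations the counterpart is Popescu's theorem \cite{Pop}, while \cite{DL} proves approximation theorems for power series equations in all characteristics. Our proof uses the Weierstrass induction of \cite{Art1,Plo}, and N\'eron's smoothening procedure as in \cite[\S 4]{Art2} and \cite[\S 3.3]{BLR}. The difference is that we apply them to a large set of solutions at once, which in particular makes all the necessary separability automatic.

As far as we know, the problem above has not previously been answered, but nor has it been recorded as a formal conjecture, and we do not claim to settle a named one. The method gives no estimate of how close to the identity an automorphism must be, and we only obtain Zariski density of the periodic points, as opposed to schematic density, under a non-degeneracy hypothesis; see Remark \ref{finalrmk}.

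\tableofcontents

\section{Families of formal solutions}\label{familysn}

All rings are commutative, and for standard facts about complete local rings we refer to \cite{Mat}. Given a complete Noetherian local ring $\Lambda$ with residue field $\kappa$, we write $\cC_\Lambda$ for the category of complete Noetherian local $\Lambda$-algebras with residue field $\kappa$, and local homomorphisms. The maximal ideal of $A$ is $\m_A$, and $\m_A^{\oplus N}$ is the set of $N$-tuples of its elements.

By Cohen's theorem, $\Lambda$ lies in $\cC_V$ for some ring $V$ which is either a field of characteristic $0$ or a complete discrete valuation ring uniformised by a prime number $p$. Every object of $\cC_\Lambda$ is then a quotient of some $V\llb x_1,\ldots,x_n\rrb$. Throughout this section, we assume that $\kappa$ is countable (possibly finite).

\subsection{Generic collections}

\begin{definition}
Fix a set $\Sigma$ together with a class of subsets, called \emph{small}, which contains $\emptyset$, does not contain $\Sigma$, and is closed under countable unions and passage to subsets. Call the other subsets \emph{large}. By \emph{shrinking}, we mean replacing $\Sigma$ with a large subset.
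\end{definition}

Thus we may shrink by discarding a small set, and any function from $\Sigma$ to a countable set becomes constant after shrinking.

\begin{definition}
Given a complete Noetherian local domain $P$, a \emph{collection} over $P$ is a map $\sigma\mapsto\eta_\sigma$ from $\Sigma$ to $\m_P^{\oplus N}$, for some $N$. For $\Sigma'\subset\Sigma$ and $y=(y_1,\ldots,y_N)$, set
\[
I(\Sigma'):=\{f\in P\llb y\rrb ~:~ f(\eta_\sigma)=0 \text{ for all }\sigma\in\Sigma'\}.
\]
Say that the collection is \emph{generic}, with ideal $\fp$, if $I(\Sigma')=\fp$ for all large $\Sigma'\subset\Sigma$.
\end{definition}

A generic collection remains generic on shrinking, with the same ideal. We write $\nabla f$ for the vector of partial derivatives of $f$ with respect to $y$.

\begin{lemma}\label{genericlemma}
Any collection becomes generic after shrinking. Its ideal $\fp$ is then prime, of height $h$ say, and we have the following.
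\begin{enumerate}
\item If $f\notin\fp$, then $\{\sigma : f(\eta_\sigma)=0\}$ is small.
\item After further shrinking, the vectors $\nabla f(\eta_\sigma)$ for $f\in\fp$ span a space of dimension $h$ over $\Frac P$, for every $\sigma$.
\item If $f_1,\ldots,f_h\in\fp$ have linearly independent gradients at some $\eta_\sigma$, then there exists $w\in P\llb y\rrb$ with $w(\eta_\sigma)\ne0$ and $w\fp\subset(f_1,\ldots,f_h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $P\llb y\rrb$ is Noetherian, there is a large set $\Sigma'$ with $I(\Sigma')$ maximal, and we shrink to it. This gives genericity and (1). Because $P$ is a domain and a union of two small sets is small, $\fp$ is prime.

The kernel of evaluation at $\eta_\sigma$ is the prime $\fn=(y-\eta_\sigma)$, which contains $\fp$. As $P\llb y\rrb=P\llb y-\eta_\sigma\rrb$, the localisation $P\llb y\rrb_{\fn}$ is regular of dimension $N$, and the gradient identifies its cotangent space with $(\Frac P)^N$. By Nagata's theorem \cite[6.12.7]{EGA}, the regular locus of a complete Noetherian local ring is open, so there exists $b\notin\fp$ with $(P\llb y\rrb/\fp)[b^{-1}]$ regular. Discard those $\sigma$ with $b(\eta_\sigma)=0$. For the others, $(P\llb y\rrb/\fp)_{\fn}$ is regular, so $\fp_{\fn}$ is generated by $h$ members of a regular system of parameters, giving (2).

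In (3), the elements $f_i$ generate a prime of height $h$ in $P\llb y\rrb_{\fn}$. It is contained in $\fp_{\fn}$, so equals it, and we clear denominators.
\end{proof}

\subsection{N\'eron's procedure}

We now take $P=V\llb x\rrb$, for $x=(x_1,\ldots,x_n)$. By \emph{extending} a collection, we mean appending finitely many further co-ordinates in $\m_P$ to each $\eta_\sigma$, the number being independent of $\sigma$.

\begin{definition}
Assume that $V$ is not a field, and let $\cO$ be the discrete valuation ring $P_{(p)}$. The valuation of an element of a free $\cO$-module will mean the least valuation of its co-ordinates. For a generic collection with ideal $\fp$ of height $h$, let $L_\sigma\subset\cO^N$ be the $\cO$-module spanned by the vectors $\nabla f(\eta_\sigma)$ for $f\in\fp$.

Say that the collection is \emph{prepared}, with \emph{defect} $d$, if for all $\sigma$ the module $L_\sigma$ has rank $h$ and the exterior product of a basis of $L_\sigma$ has valuation $d$ in $\bigwedge^h\cO^N$.
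\end{definition}

By Lemma \ref{genericlemma}, every collection becomes prepared after shrinking. Note that $L_\sigma$ is spanned by the gradients of any set of generators of $\fp$, because elements of $\fp$ vanish at $\eta_\sigma$.

\begin{proposition}\label{neronprop}
After shrinking and extending, any collection over $P=V\llb x\rrb$ becomes generic, with ideal $\fp$ of some height $h$, and admits elements $f_1,\ldots,f_h\in\fp$ and an $h\times h$ minor $\delta$ of their Jacobian matrix such that $\delta(\eta_\sigma)$ has non-zero image in $\kappa\llb x\rrb$ for all $\sigma$.
\end{proposition}
\begin{proof}
The Jacobian matrix of a finite set of generators of $\fp$ has only finitely many minors. The statement thus follows from Lemma \ref{genericlemma} when $V$ is a field, and otherwise it suffices to reach a prepared collection of defect $0$. Among all the prepared collections obtainable by shrinking and extending, choose one for which the pair $(N-h,d)$ of non-negative integers is lexicographically least. We assume that $d>0$ and derive a contradiction.

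Apply Lemma \ref{genericlemma} to the reductions of the $\eta_\sigma$ over $\kappa\llb x\rrb$. This gives a prime of $\kappa\llb x,y\rrb$, of height $c$ say, with preimage
\[
\fq=\{f\in P\llb y\rrb ~:~ f(\eta_\sigma)\in pP\text{ for all }\sigma\}\supset\fp+(p).
\]
After shrinking, it also gives $u_1,\ldots,u_c\in\fq$ whose gradients at every $\eta_\sigma$ are linearly independent over $\cO/p$, and an element $w\notin\fq$ with $w\fq\subset(p,u_1,\ldots,u_c)$. By shrinking, we can arrange that any given element outside $\fq$ takes values in $\cO^\times$, and we do so for $w$.

Fix finitely many generators of $\fp$, and let $\rho$ be the rank of their Jacobian matrix over the domain $P\llb y\rrb/\fq$. Since $d>0$, all of its $h\times h$ minors lie in $\fq$, so $\rho<h$. Choose $f_1,\ldots,f_\rho$ among the generators, having a $\rho\times\rho$ minor $\Delta\notin\fq$, and shrink so that $\Delta(\eta_\sigma)\in\cO^\times$. For each remaining generator $g$, Cramer's rule gives $b_i\in P\llb y\rrb$ with $\Delta\nabla g\equiv\sum_ib_i\nabla f_i$ modulo $\fq$. As $\fp\subset\fq$, the element
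\[
\tilde g:=\Delta g-\textstyle\sum_{i\le\rho}b_if_i\in\fp
\]
then has all its partial derivatives in $\fq$. The gradients of $f_1,\ldots,f_\rho$ at $\eta_\sigma$ span a direct summand of $\cO^N$, so the quotient of $L_\sigma$ by their span is free, and it is generated by the gradients of the elements $\tilde g$. After shrinking, we may thus choose $f_{\rho+1},\ldots,f_h$ among the $\tilde g$ so that the gradients of $f_1,\ldots,f_h$ form a basis of every $L_\sigma$.

We now claim that
\begin{equation}\label{squareeqn}
w^2f_i\in(p,u_1,\ldots,u_c)^2\quad\text{ for } i>\rho.
\end{equation}
To see this, write $wf_i=pg_0+\sum_jg_ju_j$. Taking gradients at $\eta_\sigma$ gives $\sum_jg_j(\eta_\sigma)\nabla u_j(\eta_\sigma)\equiv0$ modulo $p$, so $g_j\in\fq$ for $j\ge1$. Taking values at $\eta_\sigma$ then gives $pg_0(\eta_\sigma)\in p^2P$, so $g_0\in\fq$ as well. Multiplying by $w$ yields \eqref{squareeqn}.

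Each $u_j(\eta_\sigma)/p$ lies in $P$, and since $\kappa$ is countable, we may assume that it is congruent modulo $\m_P$ to a constant $\gamma_j\in V$. Extend the collection by the co-ordinates $u_j(\eta_\sigma)/p-\gamma_j$, with corresponding variables $z_j$, and set $e_j:=u_j-p(z_j+\gamma_j)$. Modulo the $e_j$, the ideal $(p,u_1,\ldots,u_c)$ is generated by $p$, so there exist $f'_i\in P\llb y,z\rrb$ with
\[
pf_i'\equiv wf_i\quad(i\le\rho),\qquad p^2f_i'\equiv w^2f_i\quad(i>\rho)\qquad\bmod(e_1,\ldots,e_c).
\]
All of the $e_j$ and $f_i'$ vanish on the extended collection. Taking gradients with respect to $(y,z)$ at any of its points, we have
\begin{equation}\label{wedgeeqn}
\textstyle\bigwedge_j\nabla e_j\wedge\bigwedge_i\nabla f'_i~\in~ p^{\rho-2h}\,\cO^\times\cdot\bigwedge_j\nabla e_j\wedge\bigwedge_i\nabla f_i.
\end{equation}

Now $\bigwedge_i\nabla f_i=p^d\omega$, where $\omega$ is the exterior product of a basis of a rank $h$ direct summand of $\cO^N$. Since the $\nabla u_j$ are independent modulo $p$, there is a subset $S\subset\{1,\ldots,c\}$ with $c-|S|\le h$ for which $\omega\wedge\bigwedge_{j\in S}\nabla u_j$ is non-zero modulo $p$. We have $\nabla e_j=\nabla u_j-p\nabla z_j$, so the coefficient of $\bigwedge_{j\notin S}\nabla z_j$ in $\bigwedge_j\nabla e_j\wedge\bigwedge_i\nabla f_i$ has valuation $c-|S|+d\le h+d$. The left-hand side of \eqref{wedgeeqn} is therefore non-zero, of valuation at most $d-(h-\rho)<d$.

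Finally, shrink so that the extended collection is prepared. It has $N+c$ co-ordinates, and its ideal has height $h'\ge h+c$, because it contains $h+c$ elements with independent gradients. If $h'>h+c$, then $N+c-h'<N-h$. If $h'=h+c$, then $N+c-h'=N-h$ and the defect is less than $d$. Either way, we contradict minimality.
\end{proof}

\subsection{Parametrisation}

We will need the following standard form of Newton's lemma.

\begin{lemma}\label{newtonlemma}
Let $C$ be a complete Noetherian local ring, take $f_1,\ldots,f_h\in C\llb y\rrb$, and let $\delta$ be an $h\times h$ minor of their Jacobian matrix. If $Z\in\m_C^{\oplus N}$ satisfies $f_i(Z)=\delta(Z)^2\varepsilon_i$ with $\varepsilon_i\in\m_C$, then there exists $Y\equiv Z$ modulo $(\varepsilon_1,\ldots,\varepsilon_h)$ with $f_i(Y)=0$ for all $i$.
\end{lemma}
\begin{proof}
We may assume that $\delta(Z)=\det M$ for $M=(\frac{\partial f_i}{\partial y_j}(Z))_{i,j\le h}$. Writing $M'$ for the adjugate matrix and setting $Y=Z+\delta(Z)(M'\xi,0)$, Taylor expansion gives
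\[
f(Y)=\delta(Z)^2(\varepsilon+\xi+H(\xi)),
\]
where the entries of $H$ lie in $(\xi_1,\ldots,\xi_h)^2C\llb\xi\rrb$. The iteration $\xi\mapsto-\varepsilon-H(\xi)$, started at $0$, converges to a solution with entries in $(\varepsilon_1,\ldots,\varepsilon_h)$.
\end{proof}

\begin{proposition}\label{ploskiprop}
Take a collection $(\eta_\sigma)$ over $P=V\llb x_1,\ldots,x_n\rrb$, and let $I=I(\Sigma)$. After shrinking, there exist variables $T=(T_1,\ldots,T_s)$ and an element $Y\in\m_{P\llb T\rrb}^{\oplus N}$ such that $f(Y)=0$ for all $f\in I$, and such that every $\eta_\sigma$ equals $Y(a_\sigma)$ for some $a_\sigma\in\m_P^{\oplus s}$.
\end{proposition}
\begin{proof}
We work by induction on $n$. The statement for an extended collection implies that for the original, so we may assume that we have $\fp\supset I$, $f_1,\ldots,f_h$ and $\delta$ as in Proposition \ref{neronprop}.

It suffices to find $Y$ which specialises to all the $\eta_\sigma$ and satisfies $f_1(Y)=\ldots=f_h(Y)=0$. Indeed, the element $w$ of Lemma \ref{genericlemma}(3) then has $w(Y)\neq0$ in the domain $P\llb T\rrb$, so the whole of $\fp$ vanishes at $Y$. If $\delta$ is a unit, then the implicit function theorem gives $P\llb y\rrb/(f_1,\ldots,f_h)\cong P\llb T\rrb$, and we take $Y$ to be the image of $y$. This covers the case $n=0$.

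Otherwise, $\delta(\eta_\sigma)$ has non-zero image in the maximal ideal of $\kappa\llb x\rrb$. By \cite[VII, \S 3, nos.~7--8]{Bou}, some change of co-ordinates $x_i\mapsto x_i+x_n^{m_i}$ for $i<n$ makes that image non-zero modulo $(x_1,\ldots,x_{n-1})$, and Weierstrass preparation and division then apply over $P':=V\llb x_1,\ldots,x_{n-1}\rrb$. There are only countably many such changes of co-ordinates, so after shrinking we may use the same one for all $\sigma$. Shrinking further, we may assume that $\delta(\eta_\sigma)^2$ is a unit multiple of a polynomial
\[
Q_\sigma=x_n^l+\textstyle\sum_{j<l}q_{j,\sigma}x_n^j,\qquad q_{j,\sigma}\in\m_{P'},
\]
of fixed degree $l\ge1$. Dividing $\eta_\sigma$ by $Q_\sigma$, and using countability of $\kappa$ to shrink again, we can write
\[
\eta_\sigma=\textstyle\sum_{j<l}(\gamma_j+v_{j,\sigma})x_n^j+Q_\sigma\cdot(\gamma_l+t_\sigma),
\]
with $\gamma_j\in V^N$ independent of $\sigma$, and with $v_{j,\sigma}\in\m_{P'}^{\oplus N}$ and $t_\sigma\in\m_P^{\oplus N}$.

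Introduce variables $q_j$ and $N$-tuples of variables $v_j$ for $j<l$, and set
\[
Q:=x_n^l+\textstyle\sum_{j<l}q_jx_n^j,\qquad Z:=\sum_{j<l}(\gamma_j+v_j)x_n^j+Q\gamma_l.
\]
Then $Z(q_\sigma,v_\sigma)=\eta_\sigma-Q_\sigma t_\sigma$, so in particular the entries of $Z$ lie in the maximal ideal of $P\llb q,v\rrb$. Weierstrass division by $Q$ gives
\[
\delta(Z)^2=QG_0+R_0,\qquad f_i(Z)=QG_i+R_i\quad(1\le i\le h),
\]
where $R_0,\ldots,R_h$ are polynomials in $x_n$ of degree less than $l$ over $P'\llb q,v\rrb$. At $(q_\sigma,v_\sigma)$, the left-hand sides are congruent modulo $Q_\sigma\m_P$ to $\delta(\eta_\sigma)^2$ and $0$ respectively. Uniqueness of division by $Q_\sigma$ thus shows that all coefficients of $R_0,\ldots,R_h$ vanish at $(q_\sigma,v_\sigma)$, that $G_0$ is a unit, and that $G_1,\ldots,G_h$ are non-units.

Now apply the inductive hypothesis to the collection $(q_\sigma,v_\sigma)$ over $P'$. After shrinking, it gives $(q(T),v(T))$ over $P'\llb T\rrb$, annihilating $R_0,\ldots,R_h$ and specialising to $(q_\sigma,v_\sigma)$ at some $a_\sigma$. For a new $N$-tuple $t$ of variables, let $C:=P\llb T,t\rrb$ and
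\[
Z':=Z(q(T),v(T))+Q(q(T))\,t\in\m_C^{\oplus N},
\]
so that $Z'(a_\sigma,t_\sigma)=\eta_\sigma$. Then $\delta(Z')^2$ is a unit multiple of $Q(q(T))$, while $f_i(Z')\in Q(q(T))\m_C$, so we have $f_i(Z')=\delta(Z')^2\varepsilon_i$ with $\varepsilon_i\in\m_C$. Since $f_i(\eta_\sigma)=0$ and $\delta(\eta_\sigma)\ne0$, each $\varepsilon_i$ vanishes at $(a_\sigma,t_\sigma)$. The solution $Y$ given by Lemma \ref{newtonlemma} therefore also satisfies $Y(a_\sigma,t_\sigma)=\eta_\sigma$.
\end{proof}

The next definition will be used for arbitrary residue fields.

\begin{definition}\label{familydef}
Given $R,A\in\cC_\Lambda$, a \emph{family} of morphisms from $R$ to $A$ is a morphism
\[
F\colon R\to A\llb T_1,\ldots,T_s\rrb
\]
in $\cC_\Lambda$, for some $s$. Its \emph{members} are the morphisms $F(a)\colon R\to A$ given by setting $T=a$, for $a\in\m_A^{\oplus s}$.
\end{definition}

Note that the parameters take values in $A$, not just in $\Lambda$. Translating $T$ by an element of $\m_A^{\oplus s}$ does not change the set of members, so any given member may be assumed to be $F(0)$.

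\begin{theorem}\label{paramthm}
If $\kappa$ is countable, then for any $R,A\in\cC_\Lambda$ there is a countable set of families whose members exhaust $\Hom_{\cC_\Lambda}(R,A)$.
\end{theorem}
\begin{proof}
If not, then we can take $\Sigma=\Hom_{\cC_\Lambda}(R,A)$, declaring a subset to be small when it is covered by the members of countably many families.

Write $A=P/(b_1,\ldots,b_e)$ for $P=V\llb x\rrb$, and $R=\Lambda\llb y\rrb/(g_1,\ldots,g_m)$. Lift the image of $g_i$ in $A\llb y\rrb$ to $\tilde g_i\in P\llb y\rrb$. For each $\sigma\in\Sigma$, lift $\sigma(y)$ to $\eta_\sigma\in\m_P^{\oplus N}$. Then $\tilde g_i(\eta_\sigma)\in(b_1,\ldots,b_e)$, so after shrinking we can write
\[
\tilde g_i(\eta_\sigma)=\textstyle\sum_jb_j(\gamma_{ij}+z_{ij,\sigma}),
\]
with $\gamma_{ij}\in V$ independent of $\sigma$ and $z_{ij,\sigma}\in\m_P$. The series $\tilde g_i(y)-\sum_jb_j(\gamma_{ij}+z_{ij})$ thus vanish on the collection $(\eta_\sigma,z_\sigma)$. Applying Proposition \ref{ploskiprop} and reducing modulo $(b_1,\ldots,b_e)$ gives a single family $R\to A\llb T\rrb$ whose members include a large set, which is absurd.
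\end{proof}

\section{Coincidences and fixed points}

The residue field $\kappa$ is now arbitrary unless stated otherwise.

\subsection{A non-linear principal ideal theorem}

\begin{definition}
Given morphisms $f,g\colon R\to A$ in $\cC_\Lambda$, define the \emph{coincidence ideal} $J(f,g)\subset A$ to be generated by the elements $f(z)-g(z)$ for $z\in R$. Define $\Gamma_g$ to be the kernel of the $A$-algebra map $A\hat\otimes_\Lambda R\to A$ induced by $g$.
\end{definition}

When $A$ is a domain, $\Gamma_g$ is prime. As the closed fibre of $A\hat\otimes_\Lambda R$ over $A$ is $R/\m_\Lambda R$, we then have
\begin{equation}\label{heighteqn}
\hgt\Gamma_g\le\dim(A\hat\otimes_\Lambda R)-\dim A\le\dim(R/\m_\Lambda R).
\end{equation}

\begin{lemma}\label{componentlemma}
If $A$ is a domain and $F\colon R\to A\llb T_1,\ldots,T_s\rrb$ is a family with $F(0)=g$, then there is a prime $\fw\subset(T)$ of $A\llb T\rrb$ which contains $F(z)-g(z)$ for all $z\in R$, and satisfies
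\[
\dim(A\llb T\rrb/\fw)\ge\dim A+s-\hgt\Gamma_g.
\]
\end{lemma}
\begin{proof}
Extend $F$ to an $A$-algebra map $F_A\colon A\hat\otimes_\Lambda R\to A\llb T\rrb$, so that $F_A^{-1}((T))=\Gamma_g$. For $h=\hgt\Gamma_g$, choose $z_1,\ldots,z_h$ such that $\Gamma_g$ is a minimal prime over $(z_1,\ldots,z_h)$. Let $\fw$ be a minimal prime over $(F_Az_1,\ldots,F_Az_h)$ contained in the prime $(T)$. It has height at most $h$ by Krull's theorem, giving the inequality because $A\llb T\rrb$ is a catenary local domain.

The prime $F_A^{-1}\fw$ lies between $(z_1,\ldots,z_h)$ and $\Gamma_g$, so equals $\Gamma_g$. In particular it contains $1\otimes z-g(z)\otimes1$ for all $z\in R$.
\end{proof}

\begin{theorem}\label{pitthm}
Take $R,A\in\cC_\Lambda$, and let $r=\dim(R/\m_\Lambda R)$. If $f,g\colon R\to A$ are members of the same family, then
\[
\dim A/(\fq+J(f,g))\ge\dim(A/\fq)-r
\]
for every prime $\fq$ of $A$. When $\kappa$ is countable, $\Hom_{\cC_\Lambda}(R,A)$ is thus a countable union of subsets, within each of which all pairs satisfy these inequalities.
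\end{theorem}
\begin{proof}
Composing with $A\to A/\fq$, we may assume that $A$ is a domain and $\fq=0$. Write $g=F(0)$ and $f=F(a)$, and take $\fw$ as in Lemma \ref{componentlemma}. The ring $A\llb T\rrb/(\fw,T-a)$ is a quotient of $A$ in which $f$ and $g$ agree, so
\begin{equation}\label{refinedeqn}
\dim A/J(f,g)\ge\dim(A\llb T\rrb/\fw)-s\ge\dim A-\hgt\Gamma_g.
\end{equation}
We conclude by \eqref{heighteqn}, with the final statement following from Theorem \ref{paramthm}.
\end{proof}

\begin{remark}\label{EErmk}
Take $\Lambda=A$ to be a domain, and $R$ the completed symmetric algebra of a finite $A$-module $M$. Morphisms $R\to A$ are then linear maps $M\to\m_A$, and $\hgt\Gamma_0$ is the rank of $M$. Any element $\varphi=\sum a_i\varphi_i$ of $\m_A\Hom_A(M,A)$ belongs, together with $0$, to the family $\sum T_i\varphi_i$. Thus \eqref{refinedeqn} says that the height of the ideal $\varphi(M)$ is at most the rank of $M$. For complete domains, this is the generalised principal ideal theorem of \cite{EE,Bru}, and the idea of passing to a generic linear combination and then specialising comes from the linear setting. There the family is visible from the outset, whereas in general its existence is the main difficulty.
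\end{remark}

\subsection{Automorphisms near the identity}

\begin{definition}
Given $A\in\cC_\Lambda$, write $G$ for its group of automorphisms in $\cC_\Lambda$, and $G_k$ for the normal subgroup acting trivially on $A/\m_A^k$. The \emph{fixed ideal} of $\Phi\in G$ is $J(\Phi):=J(\Phi,\id)$.
\end{definition}

An endomorphism of $A$ which is surjective modulo $\m_A^2$ is surjective by completeness, and hence bijective because $A$ is Noetherian.

\begin{lemma}\label{grouplemma}
Given two families $F_1,F_2$ of endomorphisms of $A$, there is a family containing all the composites $F_1(a_1)\circ F_2(a_2)$. Given one such family $F$, there is a family containing the inverses of all its invertible members.
\end{lemma}
\begin{proof}
For the first statement, follow $F_2\colon A\to A\llb T'\rrb$ by the map $A\llb T'\rrb\to A\llb T,T'\rrb$ which applies $F_1$ to coefficients. Writing $h_i=F_i(a_i)$, the member of this family at $T=a_1$, $T'=h_1(a_2)$ is $h_1\circ h_2$.

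For the second, we may assume that $F(0)$ is invertible. The endomorphism $\tilde F$ of $A\llb T\rrb$ which extends $F$ and fixes $T$ is then surjective, so is an automorphism. Let $F'$ be the restriction of $\tilde F^{-1}$ to $A$, and write $\mathrm{ev}_a\colon A\llb T\rrb\to A$ for evaluation at $a$. If $h=F(a)$ is invertible, then $\mathrm{ev}_a\circ\tilde F=h\circ\mathrm{ev}_{h^{-1}(a)}$, as both sides agree on $A$ and on $T$. Composing with $F'$ gives $\id=h\circ F'(h^{-1}(a))$.
\end{proof}

\begin{theorem}\label{autthm}
For any $A\in\cC_\Lambda$, there is an integer $k$ such that each element of $G_k$ is a member of a family containing the identity. If $\kappa$ is countable, then we can choose $k$ so that a single family contains the whole of $G_k$.
\end{theorem}
\begin{proof}
First assume that $\kappa$ is countable, so the rings $A/\m_A^k$ are countable and $A$ is a Polish space in the $\m_A$-adic topology. Evaluation on generators of $\m_A$ identifies $\End(A)$ with a closed subset of some $\m_A^{\oplus N}$, and $G$ is open and closed in it. Thus $G$ is a Polish group, with the subgroups $G_k$ as a basis of neighbourhoods of the identity.

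For any family $F$, the map $a\mapsto F(a)$ is continuous. The set $E_F\subset G$ of its invertible members is therefore analytic, so has the Baire property by \cite[Theorem 21.6]{Kec}. Theorem \ref{paramthm} shows that countably many sets $E_F$ cover $G$, so one of them is not meagre. Pettis' theorem \cite[Theorem 9.9]{Kec} states that if a subset $E$ of a Polish group is non-meagre and has the Baire property, then $E^{-1}E$ is a neighbourhood of the identity. Thus $G_k\subset E_F^{-1}E_F$ for some $k$ and $F$, and by Lemma \ref{grouplemma} this set lies in a single family.

Now let $\kappa$ be arbitrary. Writing $\Lambda$ as a quotient of $V\llb u\rrb$, we may assume that $\Lambda=V\llb u\rrb$, since this changes neither the automorphisms nor the families. Write $A=V\llb u,x\rrb/(f_1,\ldots,f_m)$, and suppose that for every $k\ge2$ some $\Phi_k\in G_k$ lies in no family containing the identity. We can represent $\Phi_k$ by a substitution $x\mapsto x+\varphi_k$, with the entries of $\varphi_k$ in the $k$th power of the maximal ideal of $V\llb u,x\rrb$, and then
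\[
f_i(u,x+\varphi_k)=\textstyle\sum_jc_{ijk}f_j
\]
for some series $c_{ijk}$. The coefficients of all the series $f_i$, $\varphi_k$ and $c_{ijk}$ generate a countable subfield $K_0$ of $\Frac V$. Let $V_0$ be $K_0$ if $V$ is a field, and otherwise the closure of $K_0\cap V$ in $V$. In the latter case, $V_0$ is a complete discrete valuation ring with uniformiser $p$ and countable residue field.

The same substitutions define $V_0\llb u\rrb$-linear automorphisms of $A_0:=V_0\llb u,x\rrb/(f_1,\ldots,f_m)$. The $k$th of them is trivial modulo $\m_{A_0}^k$, because membership of a power of the maximal ideal of a power series ring can be read off from the valuations of the coefficients. For large $k$, it therefore lies in a family containing the identity of $A_0$. The series defining that family, and the parameters of those two members, have coefficients in $V_0\subset V$. They thus give a family over $A$ containing $\Phi_k$ and the identity, a contradiction.
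\end{proof}

Combining this with Theorem \ref{pitthm} for $R=A$ gives:

\begin{corollary}\label{fixcor}
Let $\Lambda$ be a complete Noetherian local ring, take $A\in\cC_\Lambda$, and let $r=\dim(A/\m_\Lambda A)$. There is an integer $k$ such that every $\Lambda$-algebra automorphism $\Phi$ of $A$ with $\Phi\equiv\id$ modulo $\m_A^k$ satisfies
\[
\dim A/(\fq+J(\Phi))\ge\dim(A/\fq)-r
\]
for all primes $\fq$ of $A$. In particular, the image of $J(\Phi)$ in each $A/\fq$ has height at most $r$.
\end{corollary}

\begin{remark}
Corollary \ref{fixcor} also bounds the height of $J(\Phi)$ in $A$ itself. Choose $\fq$ with $\dim(A/\fq)=\dim A$. Then some prime $\fp\supset J(\Phi)$ has $\dim(A/\fp)\ge\dim A-r$, so $\hgt J(\Phi)\le\hgt\fp\le r$.
\end{remark}

\begin{remark}
The integer $k$ cannot be bounded in terms of dimensions alone. Take $A=\Q\llb x,y\rrb$ over $\Lambda=\Q\llb u\rrb$, with $u=x^d+y^d$ and $d\ge3$, so $r=1$. The derivation $D=y^{d-1}\partial_x-x^{d-1}\partial_y$ kills $u$, and $\Phi=\exp D$ lies in $G_{d-1}$. Since $\Phi-\id$ is the composite of $D$ with an invertible operator, we have $J(\Phi)=(x^{d-1},y^{d-1})$, of height $2$.

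Nor does the bound apply to every component of the fixed locus. Take $A=\kappa\llb x,y,z\rrb$ over $\Lambda=\kappa\llb u,z\rrb$, with $u=xy$, so again $r=1$. The automorphism multiplying $x$ by $1+z^k$ and $y$ by $(1+z^k)^{-1}$ has fixed ideal $z^k(x,y)$, which has a minimal prime of height $2$ for every $k$.
\end{remark}

\begin{remark}
When $\kappa$ is countable, we can translate the family of Theorem \ref{autthm} so that $F(0)=\id$. Expanding $F=\sum_\alpha T^\alpha D_\alpha$ then gives a multivariate Hasse--Schmidt derivation $(D_\alpha)$ of $A$ over $\Lambda$, and the theorem says that every $\Phi\in G_k$ is given by a Taylor formula $\Phi=\sum_\alpha a^\alpha D_\alpha$. This is our substitute for the exponential.
\end{remark}

\section{Periodic points in the generic fibre}

From now on, the residue field is finite. Then $A$ is compact and $G$ is profinite, so $\Phi^{j!}\to\id$ as $j\to\infty$, for every $\Phi\in G$.

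\subsection{Schematic density}

\begin{definition}
Say that $\Phi\in G$ is \emph{isolating} if $A/(\m_\Lambda A+J(\Phi^n))$ is Artinian for all $n\ge1$. In other words, the fixed locus of each iterate in the closed fibre consists of the closed point alone.
\end{definition}

This makes each $A/J(\Phi^n)$ finite over $\Lambda$. If $A$ is a power series ring over $\Lambda$, then these rings are complete intersections over $\Lambda$, hence flat, and the next theorem just reduces to the equality $\bigcap_nJ(\Phi^n)=0$. In general they can have $\Lambda$-torsion, and we have to show that enough survives in the generic fibre.

\begin{theorem}\label{densethm}
Let $\Lambda$ be a complete Noetherian local domain with finite residue field and fraction field $K$, and let $A\in\cC_\Lambda$ be a domain with $\dim A=\dim\Lambda+\dim(A/\m_\Lambda A)$. If $\Phi$ is an isolating automorphism of $A$, then the map
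\[
A\to\prod_{n\ge1}(A/J(\Phi^n))\otimes_\Lambda K
\]
is injective.
\end{theorem}
\begin{proof}
By Cohen's theorem, $\Lambda$ is finite over a complete regular local subring with the same residue field. Passing to that subring changes neither the hypotheses nor the map, so we may assume that $\Lambda$ is regular. If $A$ is a field, then $A=\Lambda=\kappa$ and there is nothing to prove. Otherwise, fix a discrete valuation $\nu$ of $\Frac A$ whose ring dominates $A$.

By Theorem \ref{autthm}, there is a family $F\colon A\to A\llb T_1,\ldots,T_s\rrb$ with $\Phi^{j!}=F(a_j)$ for all large $j$. Since $\m_A^{\oplus s}$ is compact, we may restrict to a subsequence along which the $a_j$ converge. The member of $F$ at the limit is the identity, so after translation we have $F(0)=\id$ and $a_j\to0$. Take $\fw$ as in Lemma \ref{componentlemma}, and set $D:=A\llb T\rrb/\fw$. This is a domain with $D/(T)=A$, and \eqref{heighteqn} gives $\dim D\ge\dim\Lambda+s$.

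Fix $j$, and consider the map
\[
\Lambda\llb U_1,\ldots,U_s\rrb\to D,\qquad U\mapsto T-a_j.
\]
The ring $D/(U)D$ is a quotient of $A/J(\Phi^{j!})$. As $\Phi$ is isolating, $D/(\m_\Lambda,U)D$ is therefore Artinian, so $D$ is finite over $\Lambda\llb U\rrb$. Comparing dimensions shows that the map is injective.

Now let $h\in A$ lie in the kernel of the map in the statement. Then $\lambda h\in J(\Phi^{j!})$ for some non-zero $\lambda\in\Lambda$, so in $D$ we have
\begin{equation}\label{lambdaeqn}
\lambda h=\textstyle\sum_iU_id_i,\qquad d_i\in D.
\end{equation}
Let $X^e+c_1X^{e-1}+\ldots+c_e$ be the minimal polynomial of $h\in D$ over $\Frac\Lambda\llb U\rrb$. Its coefficients lie in $\Lambda\llb U\rrb$, since that ring is normal. Let $v$ be the valuation of $\Frac\Lambda\llb U\rrb$ given by order in $U$, extended to an algebraic closure. We have $v(\lambda)=0$, and all conjugates of the $d_i$ are integral over $\Lambda\llb U\rrb$, so \eqref{lambdaeqn} shows that every conjugate of $h$ has valuation at least $1$. Thus $v(c_i)\ge i$, meaning that $c_i\in(U)^i$.

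Reducing modulo $(T)$ sends $U$ to $-a_j$, giving an equation
\[
h^e+\bar c_1h^{e-1}+\ldots+\bar c_e=0,\qquad\bar c_i\in(a_j)^i,
\]
in $A$, where $(a_j)$ is the ideal generated by the entries of $a_j$. It follows that $\nu(h)$ is at least the minimum of $\nu$ on those entries. Since $a_j\to0$, this forces $h=0$.
\end{proof}

\subsection{Lifting to characteristic zero}

\begin{definition}
Let $A$ be a complete Noetherian local ring with finite residue field of characteristic $p$, and $\Phi$ a ring automorphism of $A$. As before, write $J(\Phi^n)$ for the ideal generated by the elements $\Phi^n(a)-a$. A \emph{periodic point in characteristic $0$} is a maximal ideal $\fz$ of $A[\frac1p]$ containing $J(\Phi^n)$ for some $n\ge1$. Say that it is \emph{non-degenerate} if no eigenvalue of $\Phi^n$ on $\fz/\fz^2$ is a root of unity, a condition independent of the choice of such an $n$.
\end{definition}

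\begin{corollary}\label{periodiccor}
Let $A$ be a reduced complete Noetherian local ring with finite residue field, flat over $\Z_p$, and let $\Phi$ be an automorphism for which $A/(pA+J(\Phi^n))$ is finite for all $n\ge1$. Then
\[
A\to\prod_{n\ge1}(A/J(\Phi^n))[\tfrac1p]
\]
is injective, and we have the following.
\begin{enumerate}
\item Every irreducible component of $\Spec A$ contains a periodic point in characteristic $0$.
\item Every irreducible component of dimension at least $2$ contains infinitely many.
\item If all periodic points in characteristic $0$ are non-degenerate, then they are Zariski dense in $\Spec A$.
\end{enumerate}
\end{corollary}
\begin{proof}
We take $\Lambda$ to be the ring of Witt vectors of the residue field. Replacing $\Phi$ with a power, we may assume that it is $\Lambda$-linear and preserves each minimal prime $\fq$. Each $A/\fq$ is a domain in which $p\neq0$, so satisfies the conditions of Theorem \ref{densethm}. This gives injectivity, and (1) follows by considering the image of $1\in A/\fq$.

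The rings $(A/J(\Phi^n))[\frac1p]$ are finite over $\Q_p$, so are the products of their localisations at periodic points. If $\fz\supset J(\Phi^n)$ is non-degenerate, then $\Phi^n-\id$ is bijective on $\fz/\fz^2$, so $J(\Phi^n)$ generates $\fz$ locally. Under the hypothesis of (3), these rings are thus all reduced, and density follows from injectivity.

For (2), we may assume that $A$ is a domain of dimension at least $2$. We first show that the multiplicity of a periodic point $\fz$ stabilises under iteration, following the idea of \cite{SS}. Let $\cO$ be the local ring of $A[\frac1p]$ at $\fz$, with residue field $E$. Choose $n$ with $J(\Phi^n)\subset\fz$, and such that $\Psi:=\Phi^n$ has no root of unity other than $1$ as an eigenvalue on $\fz/\fz^2$. Set
\[
M:=J(\Psi)\cO/\fz J(\Psi)\cO.
\]
The map $\cO\to M$ given by $a\mapsto\Psi(a)-a$ is a $\Q_p$-linear derivation which commutes with $\Psi$, and its image spans $M$. As $E$ is finite and separable over $\Q_p$, it exhibits $M$ as a $\Psi$-equivariant quotient of $\fz/\fz^2$. For each $m\ge1$, the operator $1+\Psi+\ldots+\Psi^{m-1}$ is therefore invertible on $M$. It sends $\Psi(a)-a$ to $\Psi^m(a)-a$, so Nakayama's lemma gives $J(\Psi^m)\cO=J(\Psi)\cO$.

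If there were only finitely many periodic points in characteristic $0$, then a single $n$ would serve for all of them, giving
\[
(A/J(\Phi^{nm}))[\tfrac1p]=(A/J(\Phi^n))[\tfrac1p]
\]
for all $m$. Every $(A/J(\Phi^m))[\frac1p]$ would be a quotient of this ring, so $A$ would embed in it. Then $J(\Phi^n)=0$, making $A$ finite over $\Z_p$, which contradicts $\dim A\ge2$.
\end{proof}

\begin{remark}
The hypothesis modulo $p$ is inherited by quotients by $\Phi$-stable ideals, so Corollary \ref{periodiccor} applies to all reduced flat $\Phi$-stable closed subschemes of $\Spec A$ at once. It cannot be omitted, since the automorphism $x\mapsto x+p$ of $\Z_p\llb x\rrb$ has no periodic points in characteristic $0$. For singular $A$, it is also not enough to impose it on $\Phi$ alone and ask for a fixed point. For $p$ odd, the involution $(x,y)\mapsto(-x,-y)$ of $\Z_p\llb x,y\rrb/(xy-p)$ has an isolated fixed point modulo $p$, but no fixed point in characteristic $0$.
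\end{remark}

\begin{remark}[Effectivity and multiplicities]\label{finalrmk}
Two questions are left open by these arguments. The integer $k$ of Theorem \ref{autthm} comes from the Baire category theorem, so we have no bound on it, and hence none on the least period of a point given by Corollary \ref{periodiccor}. For $\Q$-algebras, the argument with logarithms only needs the Artin--Rees lemma for the module of derivations, and it would be interesting to have a comparable estimate in general.

We also do not know whether Corollary \ref{periodiccor}(3) holds without non-degeneracy. It does hold whenever the local rings of the $(A/J(\Phi^n))[\frac1p]$ have length bounded by some $\mu$, since any $h$ vanishing at all periodic points then has $h^\mu=0$ by injectivity. A counterexample would thus need periodic points of unbounded multiplicity.
\end{remark}

\end{document}
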